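\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{thmBassan}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
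\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EF}{\mathbf{EF}}
\newcommand{\EN}{\mathbf{EN}}
\newcommand{\NF}{\mathbf{NF}}
\newcommand{\Vect}{\mathbf{Vect}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Finite group schemes and smooth projective surfaces]{Every finite group scheme is the fundamental group scheme of a smooth projective surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite group scheme $G$ over an arbitrary field is the $S$-, extended Nori and Nori fundamental group scheme of a smooth projective variety of any prescribed dimension $n\geq 2$. This answers a question of Mehta in full, and the bound on $n$ is optimal. Bassan had obtained the result over infinite perfect fields for $n\geq\dim\Lie(G)+2$. We also realize all finite gerbes over a field, and all finite flat group schemes over a noetherian local ring. The main step is to prove that numerically flat bundles are trivial on every complete intersection of dimension at least two in projective space, however singular or non-reduced it may be.
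\end{abstract}

\maketitle

\section*{Introduction}

It is not known which groups are fundamental groups of smooth projective varieties, but for finite groups the answer is simple: all of them are, in every dimension $n\geq 2$. Serre \cite{Ser58} proved this over an algebraically closed field by what is now called the Godeaux--Serre construction. A finite group $G$ acts freely on a suitable smooth complete intersection $Y$ in projective space, and since $Y$ is simply connected, $Y/G$ has fundamental group $G$. Rungtanapirom \cite{Run18} gave an arithmetic version: over any field $k$, every continuous extension of the absolute Galois group by a finite group is the \'etale fundamental group of a smooth projective variety of any given dimension $n\geq2$.

In positive characteristic the \'etale fundamental group is refined by Nori's fundamental group scheme $\pi_1^N$ \cite{Nor76,Nor82}, by its extended version $\pi_1^{EN}$ \cite{Ota17}, and by the $S$-fundamental group scheme $\pi_1^S$ \cite{Lan11}. The corresponding realization problem is attributed to V.~B.~Mehta in \cite{Bas26}.

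\begin{question}
Given a finite group scheme $G$ over a field $k$, does $G$ occur as the fundamental group scheme of a smooth projective variety over $k$?
\end{question}

Li and Wang \cite{LW26} treated \'etale $G$, and Li and Liu \cite{LL26} recently determined the local fundamental group schemes of normal projective Frobenius-split varieties. For general $G$, the closest earlier result is the following.

\begin{thmBassan}[{Bassan, \cite[Theorem A]{Bas26}}]
If $k$ is infinite and perfect and $n\geq\dim\Lie(G)+2$, then $G$ is the $S$-, extended Nori and Nori fundamental group scheme of a pointed smooth projective variety of dimension $n$ over $k$.
\end{thmBassan}

We remove both hypotheses on the field and replace the bound on the dimension by the best possible one.

\begin{thmA}[Theorem \ref{thm:main} and Proposition \ref{prop:sharp}]
Let $k$ be any field, $G/k$ any finite group scheme and $n\geq 2$. There are a smooth projective geometrically connected variety $X/k$ of dimension $n$ and a point $x\in X(k)$ such that
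\[
\pi_1^S(X,x)\cong\pi_1^{EN}(X,x)\cong\pi_1^N(X,x)\cong G,
\]
and the same holds after every extension of $k$. If $G\neq 1$, no such $X$ exists in dimension $n<2$.
\end{thmA}

The proof needs neither a base point nor a base field, and gives two more general statements.

\begin{thmB}[Theorems \ref{thm:gerbe} and \ref{thm:main}]
Let $n\geq 2$.
\begin{enumerate}
\item Every finite gerbe over a field is the $S$-, extended Nori and Nori fundamental gerbe of a smooth projective geometrically connected variety of dimension $n$.
\item Let $G$ be a finite flat group scheme over a noetherian local ring $R$. There is a smooth projective $R$-scheme $X$ of relative dimension $n$, with geometrically connected fibres and a section $x$, such that for every homomorphism from $R$ to a field $K$ the three fundamental group schemes of $(X_K,x_K)$ are isomorphic to $G_K$.
\end{enumerate}
\end{thmB}

Finite \'etale gerbes correspond to extensions of the absolute Galois group by finite groups, so (1) also contains Rungtanapirom's theorem.

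The obstacle to Theorem A lies in the singularities of the complete intersection $Y$. When $G$ is not \'etale, $Y$ is usually singular even though $Y/G$ is smooth. Bassan shows that $Y$ can be chosen regular in codimension $2$ if $n\geq\dim\Lie(G)+2$, and that such complete intersections have trivial fundamental group schemes. Control of this kind is impossible in low dimension: if $n<\dim\Lie(G)$, every $G$-torsor over a smooth variety of dimension $n$ is geometrically non-reduced everywhere (Proposition \ref{prop:sharp}). We show that no control is needed.

\begin{thmC}[Theorem \ref{thm:ci}]
Let $k$ be any field and $Y\subseteq\PP^N_k$ a complete intersection of dimension at least $2$, possibly reducible or non-reduced. Then every numerically flat vector bundle on $Y$ is trivial.
\end{thmC}

In particular, torsors over $Y$ under a finite group scheme come from $k$ (Corollary \ref{cor:torsors}). For commutative group schemes this, and the rank one case of Theorem C, are known from the work of \v{C}esnavi\v{c}ius--Scholze \cite{CS24} and Cotner--Zavyalov \cite{CZ}. The non-commutative case is raised in \cite[Question 3.3.9]{CZ}.

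The proof of Theorem C is a count of sections. Let $Y=V(f_1,\dots,f_c)$ be a surface in characteristic $p$, let $q=p^e$, and pull a numerically flat bundle $E$ back by Frobenius to $Y_q=V(f_1^q,\dots,f_c^q)$. Since the Frobenius push-forward of a line bundle on $\PP^N$ splits into line bundles, a suitable twist of this pull-back has exactly $\beta\, h^0(E)$ sections, where $\beta$ is of order $q^{c+2}$. Filtering $\OO_{Y_q}$ by line bundles on $Y$ shows that it has at least $\beta\rk E-O(q^c)$ sections. Hence $h^0(E)\geq\rk E$. In characteristic zero we apply the same count to a reduction modulo a large prime. The filtration of $\OO_{Y_q}$ is a familiar tool in the commutative algebra of complete intersections, see Dutta \cite{Dut03}, and Dao, Li and Miller \cite{DLM10} used the Frobenius of a complete intersection to exclude $p$-torsion in local Picard groups.

With Theorem C available, only the quotient $Y/G$ has to be made smooth. Over finite fields this follows from Poonen's Bertini theorem \cite{Poo04}, whose use was suggested at the end of \cite{Bas26}. Over an infinite perfect field one could also lower the dimension in Bassan's theorem by taking hypersurface sections of large degree and applying the Lefschetz theorems of \cite{BH07,Lan11,LT26}. We use neither these theorems nor the results of \cite{Bas26}.

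\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects facts on numerically flat bundles (\ref{ss:nf}), complete intersections (\ref{ss:ci}), and gerbes and quotients (\ref{ss:gerbes}).
\item Section \ref{sec:bertini} gives the form of Bertini's theorem that we need over an arbitrary field.
\item Section \ref{sec:ci} is the core of the paper and proves Theorem C.
\item Section \ref{sec:gs} carries out the Godeaux--Serre construction and deduces Theorems A and B.
\end{itemize}

\section*{Notation and conventions}
A variety is a geometrically integral separated scheme of finite type over a field. A \emph{smooth curve} is a smooth projective connected curve over an algebraically closed field. The empty scheme has dimension $-\infty$. We write $h^i$ for $\dim H^i$, and $\mu_{\max}$, $\mu_{\min}$ for the extreme Harder--Narasimhan slopes of a bundle on a smooth curve. In characteristic $p>0$, $F$ denotes the absolute Frobenius. Torsors and gerbes are taken in the fppf topology.

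\section{Preliminaries}\label{sec:prelim}

\subsection{Numerically flat bundles}\label{ss:nf}

\begin{definition}
Let $Y$ be a projective scheme over a field $k$, not necessarily reduced. A vector bundle $E$ on $Y$ is \emph{numerically flat} if $\nu^*E$ is semistable of degree $0$ for every $\bar k$-morphism $\nu\colon C\to Y_{\bar k}$ from a smooth curve. Equivalently, $E$ and $E^\vee$ are nef.
\end{definition}

Numerical flatness is preserved by pull-backs, including Frobenius pull-backs, and can be checked after pull-back by a finite surjective morphism; see \cite[\S1.2]{Lan11}.

A bundle $E$ is \emph{finite} if $f(E)\cong g(E)$ for two distinct polynomials with non-negative integer coefficients. It is \emph{essentially finite} if it is the kernel of a morphism of finite bundles \cite[\S7]{BV15}. For a projective variety $X$ there are inclusions
\begin{equation}\label{eq:incl}
\EF(X)\subseteq\EN(X)\subseteq\NF(X)
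\end{equation}
between the categories of essentially finite bundles, of their iterated extensions, and of numerically flat bundles. For $x\in X(k)$, the Tannakian groups of these categories at $x$ are $\pi_1^N(X,x)$, $\pi_1^{EN}(X,x)$ and $\pi_1^S(X,x)$.

\begin{lemma}\label{lem:sections}
Let $Y$ be a connected projective scheme over an algebraically closed field, $\cN\subseteq\OO_Y$ its nilradical and $E$ a numerically flat bundle. A section of $E$ which vanishes at one closed point belongs to $H^0(Y,\cN E)$.
\end{lemma}
\begin{proof}
On a smooth curve, a non-zero section of a semistable bundle of degree $0$ has no zeros, as it would otherwise generate a line subbundle of positive degree. Any two closed points of $Y$ are joined by a chain of integral curves. So the given section vanishes at all closed points, hence on $Y_{\mathrm{red}}$.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $Y$ be a projective scheme of pure dimension $2$ over an algebraically closed field, $E$ a numerically flat bundle of rank $r\geq1$ and $L$ a line bundle. Then $\chi(Y,E\otimes L)\geq r\chi(Y,L)$.
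\end{lemma}
\begin{proof}
Write $c_i=c_i(E)$. By Riemann--Roch for singular schemes \cite[Theorem 18.3 and Corollary 18.3.1]{Ful98},
\[
\chi(Y,E\otimes L)-r\chi(Y,L)=\int\bigl(c_1+\tfrac12c_1^2-c_2\bigr)\ch(L)\cap\Td(Y),
\]
and the $2$-dimensional component of $\Td(Y)$ is the fundamental cycle $[Y]$. As $c_1$ has degree $0$ on every $1$-cycle, the terms involving $c_1$ vanish. The right-hand side is therefore $-\int c_2\cap[Y]=\int(c_1^2-c_2)\cap[Y]$. This is the top self-intersection number of $\OO(1)$ on the projective bundle of rank one quotients of $E$. That line bundle is nef, so the number is non-negative by Kleiman's theorem \cite{Kle66}.
\end{proof}

In characteristic zero we will also use the following bound of Shepherd-Barron \cite{SB98} and Sun \cite[Theorem 3.1]{Sun99}. If $V$ is a semistable bundle of rank $r$ on a smooth curve of genus $g$ in characteristic $p>0$, then
\begin{equation}\label{eq:sun}
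\mu_{\max}(F^*V)-\mu_{\min}(F^*V)\leq(r-1)\max\{2g-2,0\}\leq 2gr.
\end{equation}
What matters for us is that the bound does not depend on $p$.

\subsection{Complete intersections in projective space}\label{ss:ci}
A \emph{complete intersection} is a closed subscheme $Y=V(f_1,\dots,f_c)\subseteq\PP^N_k$ of dimension $n=N-c$, where $c\geq0$ and $f_i$ is a form of degree $d_i\geq1$. Assume $n\geq1$. We use the following standard facts freely; see \cite[III, Exercise 5.5 and Theorems 7.6 and 7.11]{Har77}.
\begin{itemize}
\item $Y$ is Cohen--Macaulay of pure dimension $n$, and $\omega_Y\cong\OO_Y(\sum d_i-N-1)$. Its Hilbert polynomial depends only on $N$ and the $d_i$.
\item $H^0(Y,\OO_Y)=k$, $H^0(Y,\OO_Y(j))=0$ for $j<0$, and $H^i(Y,\OO_Y(j))=0$ for $0<i<n$ and all $j$.
\item For a vector bundle $E$ and $i<n$, one has $H^i(Y,E(j))=0$ for $j\ll0$.
\item If $k$ is infinite, a general linear form is a non-zero-divisor on $Y$. In particular $h^0(Y,E(j))$ is non-decreasing in $j$.
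\end{itemize}

Suppose now that $k$ is algebraically closed of characteristic $p>0$, and let $q=p^e$. The inverse image of $Y$ under $F^e\colon\PP^N\to\PP^N$ is
\[
Y_q=V(f_1^q,\dots,f_c^q).
\]
The induced map $\phi\colon Y_q\to Y$ is finite and faithfully flat, and its restriction to $Y\subseteq Y_q$ is $F^e$. We have $\phi^*\OO_Y(1)=\OO_{Y_q}(q)$. Since $\phi$ is semilinear for an automorphism of $k$, the functor $\phi_*$ preserves the dimensions of cohomology groups. Put $\Lambda=\{0,\dots,q-1\}^c$, and for $\alpha\in\Lambda$ write $|\alpha|=\sum\alpha_i$ and $\alpha\cdot d=\sum\alpha_id_i$.

\begin{lemma}\label{lem:frob}
Let $\cI$ be the ideal of $Y$ in $Y_q$.
\begin{enumerate}
\item For $b\geq0$ we have $\cI^b/\cI^{b+1}\cong\bigoplus_{\alpha\in\Lambda,\,|\alpha|=b}\OO_Y(-\alpha\cdot d)$.
\item The sheaf $\phi_*\bigl(\OO_{Y_q}(q-1)\bigr)$ is the direct sum of $\beta$ copies of $\OO_Y$ and of line bundles $\OO_Y(j)$ with $j<0$, where
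\[
\beta=\binom{q-1+N}{N}\geq\frac{q^N}{N!}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=k[z_0,\dots,z_N]$. The $f_i$ form a homogeneous regular sequence, so $T_i\mapsto f_i$ makes $B$ a free module over $k[T_1,\dots,T_c]$. Statement (1) follows by base change from the filtration of $k[T_1,\dots,T_c]/(T_1^q,\dots,T_c^q)$ by the powers of its maximal ideal.

The ring $B$ is free over its subring of $q$-th powers, with basis the monomials whose exponents are all less than $q$. Hence $F^e_*\bigl(\OO_{\PP^N}(q-1)\bigr)$ has one summand $\OO(-i)$ for each such monomial of degree $q-1+qi$, where $i\geq0$. For $i=0$ these are all the monomials of degree $q-1$. Restriction to $Y$ gives (2).
\end{proof}

\subsection{Finite gerbes and quotients}\label{ss:gerbes}
A \emph{finite gerbe} $\Gamma$ over a field $k$ is a gerbe which becomes the classifying stack of a finite group scheme over a finite extension of $k$; see \cite[\S4]{BV15}. It is a smooth algebraic stack, so it has an object over a finite separable extension of $k$. The category $\Vect(\Gamma)$ of vector bundles on $\Gamma$ is Tannakian, with gerbe of fibre functors $\Gamma$. For $\Gamma=BG$ it is the category of finite-dimensional representations of $G$.

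The Nori fundamental gerbe of a projective variety $X$ is the gerbe of fibre functors of $\EF(X)$ \cite[Theorem 7.9]{BV15}. The extended Nori and $S$-fundamental gerbes are attached in the same way to $\EN(X)$ and $\NF(X)$.

We recall the basic properties of quotients by finite flat group schemes; see \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3} and \cite[\S3]{Kot}.

\begin{proposition}\label{prop:quot}
Let $R$ be a noetherian ring and $G$ a finite flat $R$-group scheme acting linearly on $B=R[z_0,\dots,z_N]$. Then $B^G$ is a finitely generated $R$-algebra, and $\PP^N_R\to Q=\Proj B^G$ is finite and surjective. A $G$-stable open subscheme $U\subseteq\PP^N_R$ on which $G$ acts freely is the inverse image of an open subscheme $Q^\circ\subseteq Q$, and $U\to Q^\circ$ is a $G$-torsor.
\end{proposition}

In this situation $Q^\circ$ is smooth over $R$, because it has a faithfully flat cover of finite presentation by the smooth $R$-scheme $U$ \cite[17.7.7]{EGA4}.

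\section{Bertini's theorem}\label{sec:bertini}

Over finite fields we rely on the following special case of Poonen's theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Poo04}}]\label{thm:poonen}
Let $k$ be a finite field, $W\subseteq\PP^M_k$ a smooth locally closed subscheme of pure dimension $m$, and $Z\subseteq\PP^M_k$ a finite subscheme disjoint from $W$. Trivialize $\OO(1)$ on each component of $Z$ by the first coordinate that is invertible there. For every $u\in H^0(Z,\OO_Z)$, the forms $g$ such that $g|_Z=u$ and $W\cap V(g)$ is smooth of dimension $m-1$ have positive density.
\end{theorem}

\begin{proposition}\label{prop:bertini}
Let $k$ be any field, $Q\subseteq\PP^M_k$ a closed subscheme, and $Q^\circ\subseteq Q$ an open subscheme which is smooth of pure dimension $N$. Let $0\leq c\leq N$ satisfy $\dim(Q\setminus Q^\circ)<c$, and let $\Sigma\subseteq Q^\circ(k)$ have at most one element. Then there are forms $g_1,\dots,g_c$ of positive degree, vanishing on $\Sigma$, such that $Q\cap V(g_1,\dots,g_c)$ is contained in $Q^\circ$ and is smooth of pure dimension $N-c$.
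\end{proposition}
\begin{proof}
There is nothing to prove if $c=0$. For $c\geq1$, choose a finite set $T$ of closed points of $Q\setminus Q^\circ$ meeting every irreducible component. It is enough to find a form $g$ of positive degree such that
\begin{enumerate}
\item[(i)] $(Q^\circ\setminus\Sigma)\cap V(g)$ is smooth of pure dimension $N-1$;
\item[(ii)] $g$ does not vanish at any point of $T$;
\item[(iii)] for $x\in\Sigma$, $g$ vanishes at $x$ and its differential is non-zero on $T_xQ^\circ$.
\end{enumerate}
Indeed, $Q^\circ\cap V(g)$ is then smooth of pure dimension $N-1$ and contains $\Sigma$, and its complement in $Q\cap V(g)$ has dimension less than $c-1$. We can then conclude by induction on $c$.

If $k$ is finite, apply Theorem \ref{thm:poonen} to $W=Q^\circ\setminus\Sigma$, taking for $Z$ the union of $T$ and the first infinitesimal neighbourhood of $\Sigma$ in $Q^\circ$.

If $k$ is infinite, let $L$ be the space of quadratic forms vanishing on $\Sigma$. It has no base points on $\PP^M\setminus\Sigma$ and defines an unramified morphism there. For instance, if $\Sigma=\{[1:0:\dots:0]\}$ and $i\geq1$, the ratios $z_iz_j/z_i^2$ are the coordinates of the chart $z_i\neq0$. By Bertini's theorem for unramified morphisms \cite[Th\'eor\`eme 6.3]{Jou83}, (i) holds on a dense open subset of the affine space $L$. Conditions (ii) and (iii) exclude finitely many proper linear subspaces. The remaining open set has a $k$-point.
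\end{proof}

\section{Fundamental groups of complete intersections in projective space}\label{sec:ci}

The essential case of Theorem C is that of surfaces. Up to and including Proposition \ref{prop:surface}, the field $k$ is algebraically closed, $Y=V(f_1,\dots,f_c)\subseteq\PP^N$ is a complete intersection of dimension $2$, so that $N=c+2$, and $D\subseteq Y$ is a fixed hyperplane section of dimension $1$.

\begin{definition}
Let $a\geq0$ be an integer. A vector bundle $V$ of rank $r$ on $Y$ is \emph{$a$-bounded} if both $W=V$ and $W=V^\vee$ satisfy
\[
\chi(D,W(j))=r\chi(D,\OO_D(j))\ \text{ for all }j,\qquad H^1(D,W(j))=0\ \text{ for }j\geq a.
\]
We put $\lambda=(2a+1)\,r\,\chi(D,\OO_D(a))$. This number depends only on $a$, $r$, $N$ and the $d_i$.
\end{definition}

\begin{lemma}\label{lem:estimates}
Let $V$ be an $a$-bounded bundle of rank $r$.
\begin{enumerate}
\item $H^0(Y,V(l))=0$ for $l\leq-a-2$.
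\item $h^i(Y,V(l))\leq r\,h^i(Y,\OO_Y(l))+\lambda$ for $i\in\{0,2\}$ and all $l\in\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\omega_D\cong\OO_D(\kappa)$ with $\kappa=\sum d_i-N\geq-2$. We bound $h^0(D,V(j))$ in three ranges.
\begin{itemize}
\item If $j\leq-a-2$, then $\kappa-j\geq a$, so $h^0(D,V(j))=h^1(D,V^\vee(\kappa-j))=0$.
\item If $j\geq a$, then $h^0(D,V(j))=r\chi(D,\OO_D(j))\leq r\,h^0(D,\OO_D(j))$.
\item For the $2a+1$ remaining values, $h^0(D,V(j))\leq h^0(D,V(a))=r\chi(D,\OO_D(a))$.
\end{itemize}
The sequences $0\to V(j-1)\to V(j)\to V(j)|_D\to0$, together with the vanishing of $H^0(Y,V(j))$ for $j\ll0$, give
\[
h^0(Y,V(l))\leq\sum_{j\leq l}h^0(D,V(j)).
\]
For the bundle $\OO_Y$ this is an equality, because $H^1(Y,\OO_Y(j))=0$ for all $j$. This proves (1) and the case $i=0$ of (2). The case $i=2$ follows by Serre duality from the case $i=0$ for $V^\vee$.
\end{proof}

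Since $D$ may be singular and non-reduced, we check boundedness on auxiliary smooth curves.

\begin{definition}
A \emph{d\'evissage} of $D$ is a finite filtration of $\OO_D$ by coherent ideals in which each successive quotient either has finite support or is isomorphic to $(\nu_{i*}\OO_{C_i})(b_i)$, for a finite morphism $\nu_i\colon C_i\to D$ from a smooth curve and an integer $b_i$.
\end{definition}

\begin{lemma}\label{lem:devissage}
The curve $D$ has a d\'evissage. Fix one, and let $g$ and $b$ be integers such that every $C_i$ has genus at most $g$ and $|b_i|\leq b$. Let $V$ be a vector bundle on $Y$ and $w\geq0$ an integer such that, for all $i$,
\[
\deg\nu_i^*V=0\qquad\text{and}\qquad\mu_{\max}(\nu_i^*V)-\mu_{\min}(\nu_i^*V)\leq w.
\]
Then $V$ is $(2g+b+w)$-bounded.
\end{lemma}
\begin{proof}
By \cite[I, Proposition 7.4]{Har77}, $\OO_D$ has a finite filtration whose quotients are twists of sheaves $\OO_Z$ with $Z\subseteq D$ integral. Suppose $Z$ is a curve, with normalization $\nu\colon C\to Z$ and conductor $\mathfrak c$. A non-zero section of $\mathfrak c(m)$, which exists for $m\gg0$, gives an injection $(\nu_*\OO_C)(-m)\to\OO_Z$ whose cokernel has finite support. Refining the filtration accordingly gives a d\'evissage.

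Let $W$ be $V$ or $V^\vee$. Then $W(j)|_D$ is filtered by sheaves with finite support and by the sheaves $\nu_{i*}\nu_i^*\bigl(W(j+b_i)\bigr)$. As $\deg\nu_i^*W=0$, each piece has the same Euler characteristic as it would for the trivial bundle of the same rank. If $j\geq2g+b+w$, then
\[
\mu_{\min}\bigl(\nu_i^*(W(j+b_i))\bigr)\geq-w+(j+b_i)\deg\nu_i^*\OO(1)\geq2g.
\]
So $H^1$ vanishes on every piece.
\end{proof}

The next proposition is the count of sections described in the introduction. Its numerical hypothesis is explicit, which will allow us to use it in characteristic zero as well.

\begin{proposition}\label{prop:count}
Suppose that $k$ has characteristic $p>0$, and let $q=p^e$. Let $E$ be a vector bundle of rank $r\geq1$ on $Y$, and $\cN\subseteq\OO_Y$ an ideal with $\cN^t=0$. Assume that
\begin{enumerate}
\item[(a)] $\chi(Y,E(j))\geq r\chi(Y,\OO_Y(j))$ for all $j$;
\item[(b)] $V=(F^e)^*E$ is $a$-bounded;
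\item[(c)] $q\geq t(a+2)$ and $q^2>\lambda\,N!$.
\end{enumerate}
Then $H^0(Y,\cN E)=0$ and $h^0(Y,E)\geq r$.
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lem:frob} and put $\cE=\phi^*E$, so that $\cE|_Y=V$. By Lemma \ref{lem:frob}(1), the sheaf $\cI^b\cE(m)$ has a finite filtration with quotients $V(m-\alpha\cdot d)$, where $\alpha\in\Lambda$ and $|\alpha|\geq b$.

\emph{Step 1: $H^0(Y,\cN E)=0$.} Since $\alpha\cdot d\geq|\alpha|$, Lemma \ref{lem:estimates}(1) gives $H^0(Y_q,\cI^{a+2}\cE)=0$. Let $u$ be a local function on $Y_q$ whose restriction to $Y$ lies in $\cN$. Then $u^t\in\cI$, so $\phi^*(u|_Y)=u^q\in\cI^{a+2}$ by (c). Consequently, if $s\in H^0(Y,\cN E)$, then $\phi^*s\in H^0(Y_q,\cI^{a+2}\cE)=0$. As $\phi$ is faithfully flat, $s=0$.

\emph{Step 2: $H^0(Y,E(j))=0$ for $j<0$.} The set $\Lambda$ has $q^c$ elements, and $\lambda q^c<q^{c+2}/N!\leq\beta$ by (c). The filtration and Lemma \ref{lem:estimates}(2) therefore give
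\begin{equation}\label{eq:upper}
h^i(Y_q,\cE(m))<r\sum_{\alpha\in\Lambda}h^i(Y,\OO_Y(m-\alpha\cdot d))+\beta\qquad(i=0,2).
\end{equation}
Let $\cF=\phi_*\bigl(\OO_{Y_q}(q-1)\bigr)$. By the projection formula,
\begin{equation}\label{eq:proj}
h^i(Y_q,\cE(q-1+qj))=h^i(Y,E(j)\otimes\cF)\qquad\text{for all }i,j.
\end{equation}
Take $i=0$ and $j=-1$. Since $\OO_Y^{\oplus\beta}$ is a summand of $\cF$, and negative twists of $\OO_Y$ have no sections, we obtain
\[
\beta\,h^0(Y,E(-1))\leq h^0(Y_q,\cE(-1))<\beta.
\]
Thus $h^0(Y,E(-1))=0$, and the claim follows.

\emph{Step 3: $h^0(Y,E)\geq r$.} By Step 2, Lemma \ref{lem:frob}(2) and \eqref{eq:proj},
\begin{equation}\label{eq:lower}
\beta\,h^0(Y,E)=h^0(Y_q,\cE(q-1))\geq\chi(Y_q,\cE(q-1))-h^2(Y_q,\cE(q-1)).
\end{equation}
Put $\sigma_i=\sum_{\alpha\in\Lambda}h^i(Y,\OO_Y(q-1-\alpha\cdot d))$. Then $\sigma_1=0$, and the filtration of $\OO_{Y_q}(q-1)$ shows that
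\[
\chi(Y,\cF)=\sigma_0+\sigma_2,\qquad\sigma_0\geq h^0(Y,\cF)=\beta.
\]
As $\cF$ is a direct sum of line bundles $\OO_Y(j)$, hypothesis (a) gives
\[
\chi(Y_q,\cE(q-1))=\chi(Y,E\otimes\cF)\geq r\chi(Y,\cF)\geq r\beta+r\sigma_2.
\]
On the other hand, $h^2(Y_q,\cE(q-1))<r\sigma_2+\beta$ by \eqref{eq:upper}. Substituting in \eqref{eq:lower}, we find $\beta\,h^0(Y,E)>(r-1)\beta$.
\end{proof}

\begin{proposition}\label{prop:surface}
In any characteristic, every numerically flat bundle on the complete intersection surface $Y$ is trivial.
\end{proposition}
\begin{proof}
Let $E$ be numerically flat of rank $r\geq1$. Let $\cN$ be the nilradical of $\OO_Y$ and choose $t$ with $\cN^t=0$. It suffices to prove that
\begin{equation}\label{eq:goal}
H^0(Y,\cN E)=0\qquad\text{and}\qquad h^0(Y,E)\geq r.
\end{equation}
Indeed, by Lemma \ref{lem:sections} the first condition makes the evaluation map $H^0(Y,E)\otimes\OO_Y\to E$ injective on the fibre at every closed point. By the second it is bijective on these fibres, so it is an isomorphism.

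Hypothesis (a) of Proposition \ref{prop:count} holds for $E$ by Lemma \ref{lem:chi}. Fix a d\'evissage of $D$, with $g$ and $b$ as in Lemma \ref{lem:devissage}.

Suppose that $k$ has characteristic $p>0$. All the bundles $(F^e)^*E$ are numerically flat, hence $(2g+b)$-bounded by Lemma \ref{lem:devissage}. So Proposition \ref{prop:count} applies for large $e$ and gives \eqref{eq:goal}.

Suppose that $k$ has characteristic $0$. Choose a finitely generated subring $A\subseteq k$ over which the equations of $Y$ and $D$, the sheaves $E$ and $\cN$, and all the data of the d\'evissage are defined. We use generic flatness, semicontinuity, and the openness of semistability \cite[Proposition 2.3.1]{HL10}. After inverting a non-zero element of $A$, they ensure that for every geometric point $s$ of $\Spec A$:
\begin{itemize}
\item $Y_s$ is a complete intersection surface and $D_s$ is a hyperplane section of dimension $1$;
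\item the d\'evissage specializes to a d\'evissage of $D_s$, with the same genera and the same integers $b_i$;
\item each $\nu_{i,s}^*E_s$ is semistable of degree $0$;
\item $\cN_s$ is an ideal of $\OO_{Y_s}$ with $\cN_s^t=0$;
\item $E_s$ has the same Hilbert polynomial as $E$, $h^0(Y_s,E_s)=h^0(Y,E)$, and $h^0(Y_s,\cN_sE_s)=h^0(Y,\cN E)$.
\end{itemize}
If $s$ has characteristic $p>0$, then \eqref{eq:sun} and Lemma \ref{lem:devissage} show that $F^*E_s$ is $a$-bounded for $a=2g+b+2gr$. Neither $a$ nor the corresponding $\lambda$ depends on $s$. The scheme $\Spec A$ has points of arbitrarily large positive characteristic, so we may choose $s$ such that (c) holds with $q=p$. Proposition \ref{prop:count} with $e=1$ gives \eqref{eq:goal} for $E_s$ and $\cN_s$, and hence for $E$ and $\cN$.
\end{proof}

\begin{theorem}\label{thm:ci}
Let $k$ be any field and $Y\subseteq\PP^N_k$ a complete intersection of dimension $n\geq2$. Then every numerically flat bundle $E$ on $Y$ is trivial.
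\end{theorem}
\begin{proof}
Since $H^0(Y,\OO_Y)=k$, the bundle $E$ is trivial if and only if $H^0(Y,E)\otimes_k\OO_Y\to E$ is an isomorphism. We may therefore assume that $k$ is algebraically closed. We argue by induction on $n$, the case $n=2$ being Proposition \ref{prop:surface}.

Let $n\geq3$ and let $Y'$ be a general hyperplane section. By induction $E|_{Y'}\cong\OO_{Y'}^{\oplus r}$, so $H^1(Y',E(j))=0$ for all $j$. The maps $H^1(Y,E(j-1))\to H^1(Y,E(j))$ are thus surjective. These groups vanish for $j\ll0$, hence for all $j$. In particular $H^1(Y,E(-1))=0$, and the trivialization on $Y'$ lifts to a morphism $\OO_Y^{\oplus r}\to E$. If the zero locus of its determinant were non-empty, it would have dimension at least $n-1$ and would meet $Y'$. This is impossible, so the morphism is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:torsors}
Let $Y$ be as in Theorem \ref{thm:ci} and $G$ a finite $k$-group scheme, not necessarily commutative. Then pull-back is an equivalence from $G$-torsors over $\Spec k$ to $G$-torsors over $Y$. In particular $H^1(k,G)\to H^1(Y,G)$ is bijective.
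\end{corollary}
\begin{proof}
Let $\tau\colon T\to Y$ be a $G$-torsor. The bundle $\tau_*\OO_T$ becomes trivial on $T$, so it is numerically flat, and hence trivial. Therefore, with $T_0=\Spec H^0(T,\OO_T)$, the natural $G$-equivariant map $T\to Y\times_kT_0$ is an isomorphism. By descent along $Y\to\Spec k$, the scheme $T_0$ is a $G$-torsor. Since $H^0(Y,\OO_Y)=k$, the functor $T\mapsto T_0$ is a quasi-inverse to pull-back.
\end{proof}

\section{Godeaux--Serre varieties and fundamental groups}\label{sec:gs}

Theorem \ref{thm:ci} determines the fundamental group schemes of every variety which is a free quotient of a complete intersection of dimension at least $2$. We state this for gerbes. When $\Gamma=BG$, $k'=k$ and $\xi$ is the trivial torsor, the hypothesis below says that there is a $G$-torsor over $X$ which is such a complete intersection.

\begin{proposition}\label{prop:equivalence}
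Let $\Gamma$ be a finite gerbe over a field $k$, and $\xi\colon\Spec k'\to\Gamma$ an object over a finite separable extension. Let $X/k$ be a projective variety with a morphism $\gamma\colon X\to\Gamma$. Suppose that $Y=X\times_\Gamma\Spec k'$ is isomorphic over $k'$ to a complete intersection of dimension at least $2$. Then $\EF(X)=\EN(X)=\NF(X)$, and
\[
\gamma^*\colon\Vect(\Gamma)\longrightarrow\NF(X)
\]
is an equivalence of tensor categories.
\end{proposition}
\begin{proof}
The morphism $\xi$ and the projection $\pi\colon Y\to X$ are finite and faithfully flat. For $W\in\Vect(\Gamma)$ the bundle $\pi^*\gamma^*W\cong\xi^*W\otimes_{k'}\OO_Y$ is trivial, so $\gamma^*W$ is numerically flat.

For any vector bundle $E$ on $X$, flat base change gives $\xi^*\gamma_*E=H^0(Y,\pi^*E)$, so $\gamma_*E\in\Vect(\Gamma)$. The unit $W\to\gamma_*\gamma^*W$ is an isomorphism, as one sees after applying $\xi^*$ and using $H^0(Y,\OO_Y)=k'$. The counit $\gamma^*\gamma_*E\to E$ pulls back under $\pi$ to the evaluation map
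\[
H^0(Y,\pi^*E)\otimes_{k'}\OO_Y\longrightarrow\pi^*E.
\]
If $E$ is numerically flat, this is an isomorphism by Theorem \ref{thm:ci}. Hence $\gamma^*$ is an equivalence.

Let $\cA=\xi_*\OO_{\Spec k'}$. For $W\in\Vect(\Gamma)$ we have an injection
\[
W\hookrightarrow\xi_*\xi^*W\cong\cA\otimes W,\qquad\text{and}\qquad\xi_*\xi^*W\cong\cA^{\oplus\rk W}.
\]
Taking $W=\cA$ shows that $\gamma^*\cA$ is finite. Applying the injection to $W$ and then to its cokernel gives an exact sequence $0\to W\to\cA^{\oplus u}\to\cA^{\oplus v}$ in $\Vect(\Gamma)$. As $\gamma^*$ is exact, $\gamma^*W$ is essentially finite. So $\NF(X)\subseteq\EF(X)$, and the inclusions \eqref{eq:incl} are equalities.
\end{proof}

It remains to construct $X$. We treat two situations at the same time.
\begin{enumerate}
\item[(I)] $R$ is a noetherian local ring with residue field $k$, and $\Gamma=BG$ for a finite flat $R$-group scheme $G$. We put $R'=R$ and let $\xi\colon\Spec R'\to\Gamma$ be the trivial torsor.
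\item[(II)] $R=k$ is a field and $\Gamma$ is a finite gerbe over $k$. We choose a finite separable extension $R'$ of $k$ and an object $\xi\colon\Spec R'\to\Gamma$.
\end{enumerate}
In both cases $R'$ is local and finite \'etale over $R$, the morphism $\xi$ is finite and faithfully flat, and $\Gamma_{R'}\cong BG'$ for the finite flat $R'$-group scheme $G'=\underline{\mathrm{Aut}}(\xi)$. The following is a variant of the constructions in \cite[\S4.2]{Ray79}, \cite[\S3]{Kot} and \cite{Run18}.

\begin{proposition}\label{prop:gs}
In either situation, let $n\geq2$. There are a smooth projective $R$-scheme $X$ of relative dimension $n$ with geometrically connected fibres, and a morphism $\gamma\colon X\to\Gamma$, such that $Y=X\times_\Gamma\Spec R'$ is a closed subscheme of some $\PP^N_{R'}$ whose fibres are complete intersections of dimension $n$. In situation {\rm(I)} one can arrange that $Y(R)\neq\varnothing$.
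\end{proposition}
\begin{proof}
\emph{Step 1: a large open set with a free action.} Let $\cA=\xi_*\OO_{\Spec R'}$, a vector bundle on $\Gamma$ of some rank $\delta\geq1$. The free $R'$-module $A=\xi^*\cA$ is the algebra of functions on $\Spec R'\times_\Gamma\Spec R'$, which is a $G'$-torsor over $\Spec(R'\otimes_RR')$. So $G'\to\mathrm{GL}(A)$ is a monomorphism, and $G'$ fixes $1\in A$.

Put $m=n+\delta$, $N=m\delta-1$ and $c=N-n\geq0$. Let $\cP\to\Gamma$ be the projective bundle of lines in $\cA^{\oplus m}$, and $\cU\subseteq\cP$ the open substack where the $m$ components generate $\cA$. Their pull-backs along $\xi$ are $P\cong\PP^N_{R'}$ and a $G'$-stable open subscheme $U\subseteq P$. In each fibre, the complement of $U$ is the projectivized locus of $\delta\times m$ matrices of rank less than $\delta$. It has codimension $m-\delta+1=n+1$.

The action of $G'$ on $U$ is free. Indeed, suppose that a point $g$ of $G'$, with values in any $R'$-algebra, fixes a point $[a_1:\dots:a_m]$ of $U$. Zariski locally there is a unit $u$ with $ga_i=ua_i$ for all $i$. Since the $a_i$ generate, $g$ acts on $A$ as the scalar $u$. As $g$ fixes $1$, we get $u=1$, and hence $g=1$.

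\emph{Step 2: the quotient.} Let $Q=\Proj\bigoplus_{l\geq0}H^0(\cP,\OO(l))$. After the base change $R\to R'$, the stack $\cP$ becomes $[P/G']$, and $Q$ becomes the quotient of $P$ described in Proposition \ref{prop:quot}. That proposition and \'etale descent give the following.
\begin{itemize}
\item $Q$ is projective over $R$, and there is a natural morphism $\cP\to Q$ such that the composite $P\to Q$ is finite and surjective.
\item $\cU$ is the inverse image of an open subscheme $Q^\circ\subseteq Q$, and $\cU\to Q^\circ$ is an isomorphism.
\item $Q^\circ$ is smooth over $R$ of relative dimension $N$.
\end{itemize}
By Step 1, $\dim(Q_k\setminus Q_k^\circ)\leq N-n-1<c$. A Veronese subring gives an embedding $Q\subseteq\PP^M_R$ for which $\OO(1)$ pulls back to a positive power of $\OO_P(1)$.

In situation (I), choose $y=[a_1:\dots:a_m]\in U(R)$ with $a_1,\dots,a_\delta$ a basis of $A$. Let $x\in Q^\circ(R)$ be its image and put $\Sigma=\{x_k\}$. Since $R$ is local, we may assume that $x=[1:0:\dots:0]$. In situation (II), put $\Sigma=\varnothing$.

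\emph{Step 3: cutting down.} Apply Proposition \ref{prop:bertini} to $Q_k$, $Q_k^\circ$ and $\Sigma$. Lift the resulting forms to forms $g_1,\dots,g_c$ over $R$. In situation (I), choose lifts that do not involve a pure power of the first coordinate, so that they vanish on $x$. Let
\[
X=Q\cap V(g_1,\dots,g_c).
\]
The closed fibre of $X$ lies in $Q^\circ$, so $X\subseteq Q^\circ$ by properness. By the Jacobian criterion, $X$ is smooth over $R$ of relative dimension $n$ at the points of its closed fibre. By properness again, it is so everywhere. Let $\gamma$ be the composite $X\subseteq Q^\circ\cong\cU\to\Gamma$.

Then $Y=X\times_\Gamma\Spec R'$ is the inverse image of $X$ in $P$. It is cut out by the $c$ forms obtained by pulling back the $g_i$, so its fibres are non-empty of dimension at least $N-c=n$. They have dimension at most $n$ because $Y\to X$ is finite. They are therefore complete intersections, and in particular geometrically connected. Every geometric fibre of $X$ is the image of a geometric fibre of $Y$, so it is connected too. Finally, in situation (I) we have $x\in X(R)$, and so $y\in Y(R)$.
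\end{proof}

Theorem A is the case $R=k$ of the next statement.

\begin{theorem}\label{thm:main}
Let $R$ be a noetherian local ring, $G$ a finite flat $R$-group scheme and $n\geq2$. There are a smooth projective $R$-scheme $X$ of relative dimension $n$ with geometrically connected fibres, a section $x\in X(R)$, and a pointed $G$-torsor $(Y,y)\to(X,x)$ with the following property. For every homomorphism from $R$ to a field $K$, the torsor induces isomorphisms
\[
\pi_1^S(X_K,x_K)\cong\pi_1^{EN}(X_K,x_K)\cong\pi_1^N(X_K,x_K)\cong G_K.
\]
\end{theorem}
\begin{proof}
Take $X$, $Y$ and $y\in Y(R)$ from Proposition \ref{prop:gs} in situation (I), and let $x$ be the image of $y$. The $G_K$-torsor $Y_K$ over $X_K$ is a complete intersection of dimension $n$. By Proposition \ref{prop:equivalence}, the associated bundle functor is a tensor equivalence from the representations of $G_K$ to $\EF(X_K)=\EN(X_K)=\NF(X_K)$. The point $y_K$ trivializes the torsor over $x_K$, and so identifies the fibre functor at $x_K$ with the forgetful functor. The theorem follows by Tannaka duality.
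\end{proof}

\begin{theorem}\label{thm:gerbe}
Let $\Gamma$ be a finite gerbe over a field $k$ and $n\geq2$. There is a smooth projective geometrically connected variety $X/k$ of dimension $n$ whose $S$-, extended Nori and Nori fundamental gerbes are all isomorphic to $\Gamma$.
\end{theorem}
\begin{proof}
Take $X$ from Proposition \ref{prop:gs} in situation (II). By Proposition \ref{prop:equivalence}, each of the three categories \eqref{eq:incl} is tensor equivalent to $\Vect(\Gamma)$.
\end{proof}

We finish by showing that the bound $n\geq2$ cannot be lowered, and that non-reduced torsors cannot be avoided.

\begin{proposition}\label{prop:sharp}
Let $X/k$ be a smooth projective variety of dimension $n$ and $x\in X(k)$.
\begin{enumerate}
\item If $n\leq1$, the group schemes $\pi_1^S(X,x)$, $\pi_1^{EN}(X,x)$ and $\pi_1^N(X,x)$ are either all trivial or all infinite.
\item If $G$ is a finite group scheme with $\dim\Lie(G)>n$ and $Y\to X$ is a $G$-torsor, then $Y_{\bar k}$ is not reduced at any point.
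\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $X$ is a point or $\PP^1$, every numerically flat bundle is trivial. Otherwise $X$ is a curve of positive genus, which we embed in its Jacobian $J$ using $x$. For each prime $\ell$ invertible in $k$, multiplication by $\ell$ on $J$ pulls back to a pointed, geometrically connected $J[\ell]$-torsor over $X$. So $\pi_1^N(X,x)$ surjects onto $J[\ell]$ for all such $\ell$ and is infinite. The other two group schemes surject onto it.

(2) The sheaf $\Omega^1_{Y/X}$ is locally free of rank $\dim\Lie(G)$, and it is a quotient of $\Omega^1_{Y/k}$. If $Y_{\bar k}$ were reduced at some point, it would have a smooth point. There $\Omega^1_{Y/k}$ has rank $n$, which forces $\dim\Lie(G)\leq n$.
\end{proof}

For example, $\alpha_p^3$ is the fundamental group scheme of a smooth projective surface, but the universal torsor of such a surface is never geometrically reduced.

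\begin{remark}
Theorem \ref{thm:main} does not extend to all base rings. It fails for $R=\ZZ$, $n=2$ and $G$ a non-trivial constant group. In that case both $X$ and $Y$ would be smooth and proper over $\ZZ$, with geometrically connected fibres. By Fontaine's theorem \cite{Fon93}, the generic fibre $Z$ of a smooth proper $\ZZ$-scheme satisfies $H^j(Z,\Omega^i_Z)=0$ for $i\neq j$ and $i+j\leq3$. Thus $\chi(\OO_{X_{\mathbb Q}})=\chi(\OO_{Y_{\mathbb Q}})=1$, which contradicts $\chi(\OO_{Y_{\mathbb Q}})=|G|\,\chi(\OO_{X_{\mathbb Q}})$.
\end{remark}

\begin{thebibliography}{DLM10}

\bibitem[Bas26]{Bas26} G.~Bassan, \emph{Finite group schemes as fundamental group schemes of smooth projective varieties}, arXiv:2608.27246 (2026).

\bibitem[BH07]{BH07} I.~Biswas and Y.~I.~Holla, \emph{Comparison of fundamental group schemes of a projective variety and an ample hypersurface}, J. Algebraic Geom. \textbf{16} (2007), 547--597.

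\bibitem[BV15]{BV15} N.~Borne and A.~Vistoli, \emph{The Nori fundamental gerbe of a fibered category}, J. Algebraic Geom. \textbf{24} (2015), 311--353.

\bibitem[\v{C}S24]{CS24} K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024), 51--180.

\bibitem[CZ22]{CZ} S.~Cotner and B.~Zavyalov, \emph{Lefschetz theorems in flat cohomology and applications}, arXiv:2204.06121.

\bibitem[DLM10]{DLM10} H.~Dao, J.~Li and C.~Miller, \emph{On the (non)rigidity of the Frobenius endomorphism over Gorenstein rings}, Algebra Number Theory \textbf{4} (2010), 1039--1053.

\bibitem[Dut03]{Dut03} S.~P.~Dutta, \emph{On modules of finite projective dimension over complete intersections}, Proc. Amer. Math. Soc. \textbf{131} (2003), 113--116.

\bibitem[EGA4]{EGA4} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

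\bibitem[Fon93]{Fon93} J.-M.~Fontaine, \emph{Sch\'emas propres et lisses sur $\ZZ$}, Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993, 43--56.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Jou83]{Jou83} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[Kle66]{Kle66} S.~L.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem[Kot23]{Kot} C.~Kothari, \emph{Arbitrarily large jumps in the de Rham and Hodge cohomology of families in characteristic $p$}, arXiv:2304.07628.

\bibitem[Lan11]{Lan11} A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

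\bibitem[LL26]{LL26} L.~Li and G.~Liu, \emph{Local fundamental group schemes of Frobenius-split varieties}, arXiv:2612.16072 (2026).

\bibitem[LT26]{LT26} L.~Li and N.~Tian, \emph{The Lefschetz type theorem for fundamental group schemes}, arXiv:2604.19546 (2026).

\bibitem[LW26]{LW26} L.~Li and H.~Wang, preprint on varieties with prescribed fundamental group schemes (2026), as reported in \cite{Bas26}.

\bibitem[Nor76]{Nor76} M.~V.~Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976), 29--41.

\bibitem[Nor82]{Nor82} M.~V.~Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.

\bibitem[Ota17]{Ota17} S.~Otabe, \emph{An extension of Nori fundamental group}, Comm. Algebra \textbf{45} (2017), 3422--3448.

\bibitem[Poo04]{Poo04} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.

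\bibitem[Ray79]{Ray79} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque \textbf{64} (1979), 87--148.

\bibitem[Run18]{Run18} N.~Rungtanapirom, \emph{Godeaux--Serre varieties with prescribed arithmetic fundamental group}, arXiv:1709.01835.

\bibitem[SB98]{SB98} N.~I.~Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology \textbf{37} (1998), 659--664.

\bibitem[Ser58]{Ser58} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Sun99]{Sun99} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. \textbf{119} (1999), 41--52.

\end{thebibliography}

\end{document}
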